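\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sz}[1]{\lVert #1\rVert}

\begin{document}

\title[Cofinality of products of finite groups]{The exact cofinality of products of finite simple groups, and the cofinality spectrum of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saxl, Shelah and Thomas determined when a countable product of finite nonabelian simple groups has uncountable cofinality. They asked for the exact value, and whether it can consistently exceed $\omega_1$. We prove in ZFC that it is always $\omega_1$, and we determine the whole cofinality spectrum of every product of finite nonabelian simple groups. More generally, every $\sigma$-compact locally compact group $G$ is the union of a chain of proper subgroups of length $\kappa$, for every regular uncountable $\kappa\le |G|$. The proof uses a dimension function obtained from Kolmogorov complexity.
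\end{abstract}

\maketitle

\section{Introduction}

The \emph{cofinality spectrum} $\CF(G)$ of a group $G$ is the set of infinite regular cardinals $\kappa$ such that $G$ is the union of an increasing chain $(H_\xi)_{\xi<\kappa}$ of proper subgroups. Every such $\kappa$ is at most $|G|$. If $G$ is not finitely generated, its \emph{cofinality} is $c(G)=\min\CF(G)$. Topological groups are Hausdorff, and their subgroups are not assumed closed. We work in ZFC.

\subsection*{Previous results}
For a family $(S_j)_{j\in J}$ of finite nonabelian simple groups, consider the following condition.
\begin{itemize}
\item[$(*)$] There is a fixed, possibly twisted, Lie type $X$ (of fixed rank) such that $X(q)$ occurs among the $S_j$ for infinitely many $q$.
\end{itemize}

\begin{thm}[Saxl--Shelah--Thomas {\cite[Theorems 1.7 and 1.9]{SST}}]\label{t:sst}
Let $(S_n)_{n<\omega}$ be finite nonabelian simple groups. Then $c(\prod_n S_n)=\omega$ if $(*)$ holds, and $c(\prod_n S_n)>\omega$ otherwise.
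\end{thm}

In the second case this leaves $\omega_1\le c(\prod_n S_n)\le 2^\omega$. Two further results are proved in \cite{SST}. The value is $\omega_1$ if one group is repeated infinitely often; this rests on work of Koppelberg--Tits \cite{KT} and Koppelberg \cite{K}. And it is \emph{consistent} with $2^\omega=\omega_2$ that every countably infinite product of nontrivial finite groups has cofinality at most $\omega_1$ \cite[Theorem 1.12]{SST}. The authors posed four questions \cite[Questions 1.6, 1.10, 1.11, 1.13]{SST}.
\begin{enumerate}
\item Can $c(\prod_n S_n)$ be computed when it is uncountable?
\item Is $c(\prod_n S_n)>\omega_1$ consistent for some sequence $(S_n)$?
\item Is $c(\prod_n\Alt(n+5))=c(\prod_n \mathrm{PSL}(n+3,2))$?
\item Is $c(\prod_n S_n)>c(\Sym(\omega))$ consistent for some sequence $(S_n)$?
\end{enumerate}
They hoped for a positive answer to (2) and suspected that (3) is undecidable. Indeed, neither the cofinality nor the cofinality spectrum of $\Sym(\omega)$ is determined by ZFC \cite{ShT,ST}.

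Later work on these products and on other profinite groups concerns countable chains, the Bergman property and subgroups of small index; see Thomas \cite{T}, Cornulier \cite{C}, Thomas--Zapletal \cite{TZ} and Le Ma\^itre--Wesolek \cite{LW}. To my knowledge, the four questions have remained open.

\subsection*{New results}

\begin{mainthm}\label{t:A}
Let $(S_j)_{j\in J}$ be any infinite family of finite nonabelian simple groups, and let $G=\prod_{j\in J}S_j$. Then
\[
c(G)=\begin{cases}\omega&\text{if $(*)$ holds,}\\ \omega_1&\text{otherwise,}\end{cases}
\]
and $\CF(G)$ consists of all regular cardinals $\kappa$ with $c(G)\le\kappa\le 2^{|J|}$.
\end{mainthm}

So the answers to (1)--(4) are yes, no, yes and no. For (4), recall that $c(\Sym(\omega))\ge\omega_1$ \cite{MN}. We use Theorem \ref{t:sst} to decide whether $\omega\in\CF(G)$. The main new point is the construction of uncountable chains. It does not use the classification of finite simple groups, and it applies far more widely.

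\begin{mainthm}\label{t:B}
Let $G$ be a $\sigma$-compact locally compact group and $\kappa$ a regular uncountable cardinal. Then $\kappa\in\CF(G)$ if and only if $\kappa\le|G|$. In particular, every infinite compact group has cofinality $\omega$ or $\omega_1$.
\end{mainthm}

Thus the upper bound obtained by forcing in \cite{SST} holds in ZFC, for all infinite compact groups. In Theorem \ref{t:B}, ``$\sigma$-compact locally compact'' cannot be replaced by ``Polish'', since $c(\Sym(\omega))>\omega_1$ is consistent \cite{ShT}. Nor can $\sigma$-compactness be dropped, since the discrete group $\Sym(\omega_1)$ has cofinality greater than $\omega_1$ \cite{MN}.

We deduce Theorem \ref{t:B} from a structural statement.

\begin{defn}
A subset $A$ of a group $G$ is \emph{traceable} if one can assign to each $g\in G$ a countable set $s(g)\subseteq A$ so that
\[
A\cap\gen{B}\subseteq s[B]:=\bigcup_{b\in B}s(b)\qquad\text{for all }B\subseteq G.
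\]
\end{defn}

\begin{mainthm}\label{t:C}
Every uncountable $\sigma$-compact locally compact group $G$ has a traceable subset of cardinality $|G|$.
\end{mainthm}

Theorem \ref{t:A} is proved in Sections \ref{s:dim}--\ref{s:prod}, and Theorems \ref{t:B} and \ref{t:C} in Section \ref{s:compact}. In Section \ref{s:sofic} we also compute the spectrum of the universal sofic groups.

\subsection*{Sources of the ideas}
The countable chains in \cite{SST} come from a transcendence basis. We replace transcendence degree by an ultralimit of normalized Kolmogorov complexities, a close relative of Hrushovski's coarse pseudofinite dimension \cite{Hr}. This dimension is real valued, so the usual argument with bases is not available. However, the dimension of an element over a set is always attained over a countable subset. We exploit this with a ``closed set'' argument of the kind used in stability theory and in Hill's work on abelian groups \cite{Hi}. We also use Hausdorff's construction of independent families and Schreier rewriting.

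Throughout, $\log$ means $\log_2$, and an ordinal is the set of its predecessors.

\section{Traceable sets and dimensions}\label{s:dim}

\begin{lem}\label{l:chain}
If $A\subseteq G$ is traceable, then $\CF(G)$ contains every regular uncountable $\kappa\le|A|$.
\end{lem}

\begin{proof}
Fix a surjection $r\colon A\to\kappa$. For $\xi<\kappa$, let $H_\xi$ be generated by those $g\in G$ such that $r(a)<\xi$ for all $a\in s(g)$. These subgroups increase with $\xi$. Their union is $G$, because countable subsets of $\kappa$ are bounded. By traceability, $H_\xi$ contains no $a\in A$ with $r(a)=\xi$, so it is proper.
\end{proof}

In particular, Theorem \ref{t:C} implies Theorem \ref{t:B}. (Infinite compact groups are uncountable.)

\begin{defn}
A \emph{dimension} on a group $G$ assigns a number $\delta(a\mid B)\in[0,1]$ to each $a\in G$ and each finite $B\subseteq G$, so that:
\begin{itemize}
\item[(D1)] if $B\subseteq B'$, then $\delta(a\mid B')\le\delta(a\mid B)$;
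\item[(D2)] $\delta(a\mid B)+\delta(b\mid B\cup\{a\})=\delta(b\mid B)+\delta(a\mid B\cup\{b\})$;
\item[(D3)] if $a\in\gen B$, then $\delta(a\mid B)=0$.
\end{itemize}
\end{defn}

A dimension restricts to a dimension on any subgroup. For arbitrary $B\subseteq G$ put
\[
\delta(a\mid B)=\inf\{\delta(a\mid F): F\subseteq B\text{ finite}\}.
\]
By (D1) this is a limit along the directed set of finite subsets of $B$. Hence (D1)--(D3) hold for arbitrary sets. The definition also gives:
\begin{itemize}
\item[(D4)] for all $a$ and $B$ there is a countable $B_0\subseteq B$ with $\delta(a\mid B_0)=\delta(a\mid B)$;
\item[(D5)] if $B$ is the union of a nonempty chain of sets $B_\gamma$, then $\delta(a\mid B)=\inf_\gamma\delta(a\mid B_\gamma)$.
\end{itemize}

\begin{lem}\label{l:null}
Let $\delta$ be a dimension on $G$.
\begin{itemize}
\item[(i)] If $\delta(z\mid B)=0$ for all $z\in Z$, then $\delta(a\mid B\cup Z)=\delta(a\mid B)$ for all $a$.
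\item[(ii)] If $z\in B$, then $\delta(za\mid B)=\delta(a\mid B)$ for all $a$.
\end{itemize}
\end{lem}

\begin{proof}
For $Z=\{z\}$, part (i) follows from (D2), since $\delta(z\mid B\cup\{a\})=0$ by (D1). Induction gives it for finite $Z$, and taking infima gives it in general. For (ii), apply (D2) and (D3) with $b=za$.
\end{proof}

Call a sequence $(a_\xi)_{\xi<\nu}$ in $G$ \emph{free} if $\delta(a_\xi\mid\{a_\eta:\eta<\xi\})>0$ for all $\xi<\nu$. Its terms are distinct by (D3).

\begin{prop}\label{p:free}
The set of terms of a free sequence is traceable.
\end{prop}

\begin{proof}
Extend the free sequence $(a_\xi)_{\xi<\nu}$ to an enumeration $(g_\alpha)_{\alpha<\theta}$ of $G$ without repetitions, so that $g_\xi=a_\xi$ for $\xi<\nu$. For $X\subseteq\theta$ write $g[X]=\{g_\alpha:\alpha\in X\}$. By (D4), choose for each $\alpha<\theta$ a countable $D_\alpha\subseteq\alpha$ with
\begin{equation}\label{e:base}
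\delta(g_\alpha\mid g[D_\alpha])=\delta(g_\alpha\mid g[\alpha]).
\end{equation}
Call $X\subseteq\theta$ \emph{closed} if $D_\alpha\subseteq X$ for all $\alpha\in X$. Unions of closed sets are closed. The sets defined recursively by $E_\alpha=\{\alpha\}\cup\bigcup_{\beta\in D_\alpha}E_\beta$ are countable and closed.

We claim that if $X$ is closed and $\xi\in\theta\setminus X$, then
\begin{equation}\label{e:closed}
\delta(g_\xi\mid g[\xi\cup X])=\delta(g_\xi\mid g[\xi]).
\end{equation}
For $\xi\le\gamma\le\theta$ let $B_\gamma=g[\xi\cup(X\cap\gamma)]$. We show by induction on $\gamma$ that $\delta(g_\xi\mid B_\gamma)=\delta(g_\xi\mid B_\xi)$; the case $\gamma=\theta$ is \eqref{e:closed}. Limit steps follow from (D5). If $\gamma\notin X$, then $B_{\gamma+1}=B_\gamma$. If $\gamma\in X$, then $\gamma>\xi$, and
\[
g[D_\gamma]\subseteq B_\gamma\subseteq B_\gamma\cup\{g_\xi\}\subseteq g[\gamma].
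\]
By \eqref{e:base} and (D1), $\delta(g_\gamma\mid B_\gamma)=\delta(g_\gamma\mid B_\gamma\cup\{g_\xi\})$. Now (D2) gives
\[
\delta(g_\xi\mid B_{\gamma+1})=\delta(g_\xi\mid B_\gamma\cup\{g_\gamma\})=\delta(g_\xi\mid B_\gamma).
\]
This proves the claim.

Put $s(g_\alpha)=g[E_\alpha\cap\nu]$. Given $B\subseteq G$, the set $X=\bigcup\{E_\alpha:g_\alpha\in B\}$ is closed, and $B\subseteq g[X]$. Suppose that $\xi<\nu$ and $g_\xi\notin s[B]$. Then $\xi\notin X$, so (D1) and \eqref{e:closed} give $\delta(g_\xi\mid B)\ge\delta(g_\xi\mid g[\xi])>0$. By (D3), $g_\xi\notin\gen B$.
\end{proof}

\section{Constructing dimensions}\label{s:construct}

We consider pairs $(Q,P)$ of two types.
\begin{itemize}
\item \emph{Type F.} $Q$ is a nontrivial finite group and $P$ is a normal subgroup. We measure groups by $\sz H=\log|H|$, and put $\varepsilon(Q)=\log(2+\sz Q)$.
\item \emph{Type L.} $Q$ is a compact Lie group of positive dimension and $P$ is a closed normal subgroup. We measure groups by $\sz H=\dim H$, and put $\varepsilon(Q)=0$.
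\end{itemize}
Theorem \ref{t:A} needs only type F with $P=Q$.

\begin{lem}\label{l:local}
To each pair $(Q,P)$ one can attach a transversal $T$ of $P$ in $Q$ and numbers $d(a\mid B)\ge0$, for $a\in Q$ and finite $B\subseteq Q$, with the following properties. Here $\varepsilon=\varepsilon(Q)$, and the implied constants depend only on their subscripts.
\begin{itemize}
\item[(a)] $d(a\mid B)\le\sz Q+O(\varepsilon)$.
\item[(b)] If $B\subseteq B'$ and $|B'|\le k$, then $d(a\mid B')\le d(a\mid B)+O_k(\varepsilon)$.
\item[(c)] If $|B|\le k$, then
\[
d(a\mid B)+d(b\mid B\cup\{a\})=d(b\mid B)+d(a\mid B\cup\{b\})+O_k(\varepsilon).
\]
\item[(d)] $d(w(b_1,\dots,b_k)\mid\{b_1,\dots,b_k\})=O_{k,w}(\varepsilon)$ for each group word $w$.
\item[(e)] $d(t\mid\emptyset)\le\sz{Q/P}+O(\varepsilon)$ for $t\in T$.
\item[(f)] If $4m\le\sz Q$, there are $x_1,\dots,x_m\in Q$ with $d(x_j\mid\{x_l:l\in I\})\ge\sz Q/2$ for all $j\le m$ and all $I\subseteq\{1,\dots,m\}\setminus\{j\}$.
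\end{itemize}
\end{lem}

\begin{proof}[Proof for type F]
We use plain Kolmogorov complexity \cite{LV}. Integers, tuples and finite sets are coded by binary strings in a fixed effective way. Let $C(x\mid z)$ be the least length of a binary string $p$ with $\Phi(p,z)=x$, where $\Phi$ is a fixed optimal partial computable function. Optimality means that for every partial computable $\Psi$ there is a constant $c_\Psi$ with $C(\Psi(p,z)\mid z)\le|p|+c_\Psi$ whenever $\Psi(p,z)$ is defined. For each $z$ and $t\ge0$, fewer than $2^{t+1}$ objects $x$ satisfy $C(x\mid z)\le t$.

Identify the set $Q$ with $\{0,\dots,|Q|-1\}$. Let $y$ code the multiplication table of $Q$ and the subset $P$. Define
\[
d(a\mid B)=C(a\mid B,y),
\]
and let $T$ consist of the least element of each coset of $P$. Write $\ell=\sz Q$.

For (a), describe $a$ in binary. For (b), specify $B$ inside $B'$ with $O_k(1)$ bits. For (d), specify the tuple $(b_1,\dots,b_k)$ from its set of entries with $O_k(1)$ bits, and evaluate $w$ using $y$. For (e), the set $T$ is computable from $y$, so it suffices to give the position of $t$ in $T$.

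Part (c) follows from the Kolmogorov--Levin formula
\begin{equation}\label{e:KL}
C(a,b\mid z)=C(a\mid z)+C(b\mid a,z)+O(\varepsilon)\qquad(a,b\in Q).
\end{equation}
We recall its proof, since it matters that the error does not depend on $z$. For ``$\le$'', concatenate shortest descriptions, preceded by a self-delimiting code for the length of the first. For ``$\ge$'', let $t=C(a,b\mid z)$, so $t=O(\ell)$. The set $W$ of pairs $(a',b')$ with $C(a',b'\mid z)\le t$ can be enumerated from $t$ and $z$, and $|W|<2^{t+1}$. Write $W_{a'}=\{b':(a',b')\in W\}$, and choose the integer $r\le t$ with $2^r\le|W_a|<2^{r+1}$. Describing $b$ by $t$ and its position in the enumeration of $W_a$ gives
\[
C(b\mid a,z)\le r+O(\varepsilon).
\]
The set of $a'$ with $|W_{a'}|\ge2^r$ can be enumerated from $t,r,z$. It contains $a$ and has fewer than $2^{t+1-r}$ elements. Hence
\[
C(a\mid z)\le t-r+O(\varepsilon).
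\]
Adding these inequalities proves \eqref{e:KL}.

Now take $z=(B,y)$. The pair $(a,B)$ determines $B\cup\{a\}$, and can be recovered from it with $O_k(1)$ bits. So $C(b\mid a,z)=d(b\mid B\cup\{a\})+O_k(1)$. Since $C(a,b\mid z)=C(b,a\mid z)+O(1)$, part (c) follows.

For (f), choose $x_1,\dots,x_m$ independently and uniformly in $Q$. For fixed $j$ and $I$, the required inequality fails with probability less than $2^{1-\ell/2}$, by the counting bound. There are $m2^{m-1}$ pairs $(j,I)$. So the total probability of failure is less than $m2^{m-\ell/2}\le m2^{-m}<1$.
\end{proof}

\begin{proof}[Proof for type L]
Embed $Q$ in an orthogonal group $\mathrm O(n)\subseteq\mathbb R^{n^2}$. By Chevalley's theorem that compact linear groups are real algebraic, $Q$ and $P$ are real algebraic sets. They are defined over some countable field $E\subseteq\mathbb R$. Put
\[
d(a\mid B)=\trdeg\bigl(E(B,a)/E(B)\bigr),
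\]
where adjoining a matrix means adjoining its entries. Then (b), (c) and (d) hold with no error.

We use standard facts about semialgebraic dimension \cite[Section 2.8]{BCR}. It is additive on products and invariant under semialgebraic bijections. Moreover, if a nonempty semialgebraic set $V$ is defined over $E$, then
\[
\dim V=\max_{v\in V}\trdeg(E(v)/E).
\]
Taking $V=Q$ gives (a). Taking $V=Q^m$ gives a tuple $(x_1,\dots,x_m)$ of transcendence degree $m\dim Q$ over $E$. Each $x_j$ then has transcendence degree $\dim Q$ over $E$ and the other entries, which gives (f).

Each coset of $P$ is compact, so it has a lexicographically least element. Let $T$ be the set of these elements. By the Tarski--Seidenberg theorem, $T$ is semialgebraic over $E$. Multiplication $T\times P\to Q$ is a semialgebraic bijection, so $\dim T=\dim Q-\dim P$. This gives (e).
\end{proof}

\begin{lem}\label{l:ultra}
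Let $(Q_i,P_i)_{i\in I}$ be pairs of the same type, with functions $d_i$ as in Lemma \ref{l:local}. Let $\mathcal U$ be an ultrafilter on $I$ with $\lim_{\mathcal U}\sz{Q_i}=\infty$. Then
\[
\delta(a\mid B)=\lim_{\mathcal U}\frac{d_i\bigl(a(i)\mid\{b(i):b\in B\}\bigr)}{\sz{Q_i}}\qquad(B\text{ finite})
\]
is a dimension on $\prod_iQ_i$.
\end{lem}

\begin{proof}
We have $\lim_{\mathcal U}\varepsilon(Q_i)/\sz{Q_i}=0$. So $\delta$ takes values in $[0,1]$ by (a), and (D1), (D2), (D3) follow from (b), (c), (d). For (D3), note that the same word is used in every coordinate.
\end{proof}

For an infinite cardinal $\lambda$, fix a list $(u_i)_{i<\lambda}$ of the finite subsets of $\lambda$, and put $m_i=2^{|u_i|}$.

\begin{prop}\label{p:big}
Let $(Q_i,P_i)_{i<\lambda}$ be pairs of the same type such that
\begin{equation}\label{e:size}
\sz{Q_i}\ge4m_i,\qquad\sz{Q_i/P_i}\le\sz{Q_i}/m_i.
\end{equation}
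Let $\Gamma\le\prod_iQ_i$ be a subgroup that meets $\prod_iY_i$ for every choice of transversals $Y_i$ of $P_i$ in $Q_i$. Then $\Gamma$ has a traceable subset of cardinality $2^\lambda$.
\end{prop}

\begin{proof}
Choose an ultrafilter $\mathcal U$ on $\lambda$ containing $\{i:u\subseteq u_i\}$ for every finite $u\subseteq\lambda$. Then $\lim_{\mathcal U}m_i=\infty$, so Lemma \ref{l:ultra} gives a dimension $\delta$ on $\prod_iQ_i$.

For each $i$, take $m_i$ elements of $Q_i$ as in Lemma \ref{l:local}(f), and index them as $x_{i,v}$ for $v\subseteq u_i$. For $S\subseteq\lambda$ define $x_S\in\prod_iQ_i$ by $x_S(i)=x_{i,S\cap u_i}$. If $R_1,\dots,R_k\subseteq\lambda$ all differ from $S$, then for $\mathcal U$-almost all $i$ the sets $R_l\cap u_i$ all differ from $S\cap u_i$. Therefore
\[
\delta(x_S\mid X_S)\ge\tfrac12,\qquad\text{where }X_S=\{x_R:R\ne S\}.
\]

Let $T_i$ be the transversal from Lemma \ref{l:local}. Since $P_i$ is normal, $T_ix_S(i)$ is also a transversal. So there is $a_S\in\Gamma$ of the form $a_S=z_Sx_S$ with $z_S\in\prod_iT_i$. By Lemma \ref{l:local}(e) and \eqref{e:size}, $\delta(z_S\mid\emptyset)=0$.

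Put $Z=\{z_R:R\subseteq\lambda\}$ and $A_S=\{a_R:R\ne S\}$. Then $A_S\subseteq\gen{X_S\cup Z}$. By (D1) and Lemma \ref{l:null},
\begin{align*}
\delta(a_S\mid A_S)&\ge\delta(a_S\mid X_S\cup Z\cup A_S)=\delta(x_S\mid X_S\cup Z\cup A_S)\\
&=\delta(x_S\mid X_S\cup Z)=\delta(x_S\mid X_S)\ge\tfrac12.
\end{align*}
So any well-ordering of the power set of $\lambda$ makes $(a_S)$ a free sequence in $\Gamma$. Apply Proposition \ref{p:free} to the restriction of $\delta$ to $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:prod}

Let $G=\prod_{j\in J}S_j$ and $\lambda=|J|$, so that $|G|=2^\lambda$.

\subsection*{Uncountable chains}
Partition $J$ into finite sets $J_i$, for $i<\lambda$, with $|J_i|=4m_i$. Put $Q_i=P_i=\prod_{j\in J_i}S_j$. Then \eqref{e:size} holds, and Proposition \ref{p:big} applies to $\Gamma=\prod_iQ_i=G$. By Lemma \ref{l:chain}, $\CF(G)$ contains every regular $\kappa$ with $\omega_1\le\kappa\le2^\lambda$.

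\subsection*{Countable chains}
It remains to show that $\omega\in\CF(G)$ if and only if $(*)$ holds. For countable $J$ this is Theorem \ref{t:sst}, and we reduce to that case. If $(*)$ holds, then $G$ maps onto a countable subproduct satisfying $(*)$, and we pull back a chain.

Suppose that $(*)$ fails, but that $G$ is the union of an increasing chain $(H_n)_{n<\omega}$ of proper subgroups. List the finite nonabelian simple groups up to isomorphism as $F_0,F_1,\dots$, and write $G=\prod_{k<\omega}F_k^{I_k}$, where $I_k$ may be empty. No Cartesian power of a finite perfect group is the union of a countable chain of proper subgroups \cite{KT,C}. So each $F_k^{I_k}$ lies in some $H_n$. After passing to a subsequence, we may assume that $\prod_{k\le n}F_k^{I_k}\le H_n$ for all $n$.

Choose $g_n\notin H_n$. Multiplying by an element of $H_n$, we may assume that $g_n$ is trivial on $I_0\cup\dots\cup I_n$. For each $k$, only finitely many $g_n$ are then nontrivial on $I_k$. So $I_k$ has a finite partition on whose pieces every $g_n$ is constant. The elements of $G$ that are constant on all these pieces form a subgroup $D$ containing every $g_n$. It is a product of at most countably many groups, each occurring among the $S_j$. Either $D$ is finite, or $c(D)>\omega$ by Theorem \ref{t:sst}. In both cases $D\le H_n$ for some $n$, contradicting $g_n\notin H_n$. \qed

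\section{Proof of Theorem \ref{t:C}}\label{s:compact}

\subsection*{Permanence properties and linear groups}

\begin{lem}\label{l:perm}
Suppose that $H$ has a traceable subset $A$ of uncountable cardinality $\nu$. Then $G$ has a traceable subset of cardinality $\nu$ in each of the following cases:
\begin{itemize}
\item[(i)] $H$ is a quotient of $G$;
\item[(ii)] $G$ is a quotient of $H$ by a countable normal subgroup;
\item[(iii)] $H$ is a subgroup of $G$ of countable index.
\end{itemize}
\end{lem}

\begin{proof}
Let $s$ witness that $A$ is traceable in $H$.

(i) Let $\pi\colon G\to H$ be the quotient map. Take $A'\subseteq G$ mapping bijectively onto $A$, and use $s'(g)=A'\cap\pi^{-1}(s(\pi g))$.

(ii) Let $\pi\colon H\to G$ be the quotient map, with kernel $N$. Put $A'=A\setminus s[N]$, so that $|\pi(A')|=\nu$. Put $s'(g)=\pi(A'\cap s[\pi^{-1}(g)])$, a countable set. If $a\in A'$ and $\pi(a)\in\gen B$, then $a\in\gen{N\cup\pi^{-1}(B)}$. Hence $a\in s[\pi^{-1}(B)]$, and $\pi(a)\in s'[B]$. So $\pi(A')$ is traceable.

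(iii) Let $T\ni1$ be a set of representatives of the right cosets of $H$. Put $s'(g)=s[H\cap TgT^{-1}]$, a countable set. Suppose that $a\in A$ and $a=b_1^{e_1}\cdots b_n^{e_n}$, with $b_j\in B$ and $e_j=\pm1$. Let $t_j\in T$ represent $Hb_1^{e_1}\cdots b_j^{e_j}$, so that $t_0=t_n=1$. Then $a$ is the product of the elements $t_{j-1}b_j^{e_j}t_j^{-1}$. The $j$th factor or its inverse lies in $H\cap Tb_jT^{-1}$. Hence $a\in s'[B]$.
\end{proof}

\begin{lem}\label{l:linear}
An uncountable group $\Gamma\le\mathrm{GL}_n(\mathbb R)$ has a traceable subset of cardinality $|\Gamma|$.
\end{lem}

\begin{proof}
The formula $\delta(a\mid B)=n^{-2}\trdeg(\mathbb Q(B,a)/\mathbb Q(B))$ defines a dimension on $\Gamma$. If $|B|<|\Gamma|$, the algebraic closure of $\mathbb Q(B)$ has fewer than $|\Gamma|$ elements, so $\delta(a\mid B)\ge n^{-2}$ for some $a\in\Gamma$. By recursion there is a free sequence of length $|\Gamma|$. Apply Proposition \ref{p:free}.
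\end{proof}

\subsection*{Compact groups}
Write $G^0$ for the identity component of $G$, and $w(G)$ for its weight, the least cardinality of a base of the topology. Thus $|G|\le2^{w(G)}$. We use standard consequences of the Peter--Weyl theorem \cite{HM}. The following fact is known; we include a short proof.

\begin{lem}\label{l:weight}
If $H$ is a compact connected group and $Z$ is a totally disconnected closed normal subgroup, then $w(H)\le\max(\omega,w(H/Z))$.
\end{lem}

\begin{proof}
The weight of an infinite compact group equals the number of its irreducible characters. The group $Z$ is central and profinite. So in an irreducible representation of $H$, with character $\chi$, it acts by $m$th roots of unity for some $m\ge1$. Then $\chi^m$ is the character of a finite-dimensional representation of $H/Z$. There are at most $\max(\omega,w(H/Z))$ possible pairs $(m,\chi^m)$.

Such a pair determines $\chi$. Indeed, if characters $\chi,\psi$ satisfy $\chi^m=\psi^m$, then $\chi(1)=\psi(1)>0$, and so $\chi=\psi$ near $1$ by continuity. Both are real analytic functions on a common connected Lie quotient of $H$. Hence $\chi=\psi$.
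\end{proof}

Until the end of Proposition \ref{p:compact}, let $G$ be compact, and assume that we are in one of two cases.
\begin{itemize}
\item \emph{Case F.} $G$ is infinite and profinite, $\lambda=w(G)$, and $\sz H=\log|H|$.
\item \emph{Case L.} $\lambda=w(G^0)$ is uncountable, and $\sz H=\dim H$.
\end{itemize}
In both cases $\sz{\cdot}$ is additive in extensions. Let $\mathcal N$ be the set of closed normal subgroups $N$ for which $G/N$ is a Lie group. It is closed under finite intersections, and $\bigcap\mathcal N=1$. In Case F it is the set of open normal subgroups. An empty intersection of subgroups means $G$.

\begin{lem}\label{l:large}
Let $\mathcal M\subseteq\mathcal N$ with $|\mathcal M|<\lambda$, and let $K=\bigcap\mathcal M$.
\begin{itemize}
\item[(i)] There is $M\in\mathcal N$ with $\sz{KM/M}\ge1$.
\item[(ii)] For each $m\ge1$ there is $N\in\mathcal N$ with $\sz{G/N}\ge4m$ and $\sz{G/KN}\le\sz{G/N}/m$.
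\end{itemize}
\end{lem}

\begin{proof}
(i) The group $G/K$ embeds in $\prod_{M\in\mathcal M}G/M$, which has weight less than $\lambda$. In Case F it follows that $K\ne1$, and we choose $M$ not containing $K$. In Case L, Lemma \ref{l:weight} shows that $K\cap G^0$ is not totally disconnected. So $K^0\ne1$, and we choose $M$ not containing $K^0$.

(ii) It suffices to find $R_n\in\mathcal N$ such that $\sz{G/R_n}\to\infty$ while $\sz{G/KR_n}$ stays bounded. If $\lambda=\omega$, we are in Case F and $K$ is open, so any sequence with $|G/R_n|\to\infty$ will do.

Suppose that $\lambda>\omega$, and let $\mu=\max(\omega,|\mathcal M|)<\lambda$. List $\mathcal M\cup\{G\}$ as $(M_\alpha)_{\alpha<\mu}$, allowing repetitions. Using (i), extend this to a sequence $(M_\alpha)_{\alpha<\mu^+}$ in $\mathcal N$ such that, with $K_\alpha=\bigcap_{\beta<\alpha}M_\beta$,
\[
e_\alpha:=\sz{K_\alpha M_\alpha/M_\alpha}\ge1\qquad(\mu\le\alpha<\mu^+).
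\]
For finite $F\subseteq\mu^+$ write $M(F)=\bigcap_{\beta\in F}M_\beta$. By compactness, the image of $K_\alpha$ in $G/M_\alpha$ is the intersection of the images of the groups $M(F)$ with $F\subseteq\alpha$ finite. Closed subgroups of a compact Lie group satisfy the descending chain condition. So there is a finite $F_\alpha\subseteq\alpha$ such that $K_\alpha$ and $M(F_\alpha)$ have the same image in $G/M_\alpha$.

By Fodor's lemma, applied to the limit ordinals in $[\mu,\mu^+)$, there is $\beta<\mu^+$ with $F_\alpha\subseteq\beta$ for $\mu^+$ many $\alpha$. As $\beta$ has at most $\mu$ finite subsets, there are $\mu\le\alpha_1<\alpha_2<\cdots$ for which all the $F_{\alpha_j}$ equal one set $F$.

Put $R_0=M(F)$ and $R_j=R_{j-1}\cap M_{\alpha_j}$. Then
\[
K_{\alpha_j}\le K\cap R_{j-1}\le R_{j-1}\le R_0,
\]
so these four groups have the same image in $G/M_{\alpha_j}$. Therefore
\[
\sz{R_{j-1}/R_j}=\sz{(K\cap R_{j-1})/(K\cap R_j)}=e_{\alpha_j}.
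\]
Let $\sigma_n=e_{\alpha_1}+\dots+e_{\alpha_n}\ge n$. Summing over $j\le n$ gives
\[
\sz{G/R_n}=\sz{G/R_0}+\sigma_n,\qquad\sz{KR_n/R_n}=\sz{K/(K\cap R_n)}\ge\sigma_n.
\]
Hence $\sz{G/R_n}\to\infty$ and $\sz{G/KR_n}\le\sz{G/R_0}$.
\end{proof}

\begin{prop}\label{p:compact}
In Cases F and L, $G$ has a traceable subset of cardinality $2^\lambda$.
\end{prop}

\begin{proof}
Choose $N_i\in\mathcal N$ for $i<\lambda$ recursively, applying Lemma \ref{l:large}(ii) to $\mathcal M=\{N_j:j<i\}$ and $m=m_i$. Put $L_i=\bigcap_{j<i}N_j$ for $i\le\lambda$. Let $\pi_i\colon G\to Q_i=G/N_i$ be the quotient map, and let $P_i=\pi_i(L_i)$. The pairs $(Q_i,P_i)$ satisfy \eqref{e:size}. Let $\Gamma$ be the image of $G$ in $\prod_iQ_i$.

Let $Y_i$ be a transversal of $P_i$ in $Q_i$, for each $i$. We construct a decreasing sequence $(C_i)_{i\le\lambda}$ in which $C_i$ is a coset of $L_i$. Start with $C_0=G$. Given $C_i$, its image $\pi_i(C_i)$ is a coset of $P_i$, so it contains some $y_i\in Y_i$. Put $C_{i+1}=C_i\cap\pi_i^{-1}(y_i)$, which is a coset of $L_{i+1}$. At a limit $i$, take the intersection of the earlier cosets. It is nonempty by compactness, so it is a coset of $L_i$.

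Any element of $C_\lambda$ maps into $\prod_iY_i$. So Proposition \ref{p:big} applies to $\Gamma$, and Lemma \ref{l:perm}(i) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
First let $G$ be an infinite compact group. Then $|G|=\max(|G/G^0|,|G^0|)$, and there are three possibilities.
\begin{itemize}
\item If $|G|=|G/G^0|$, apply Case F to $G/G^0$ and use Lemma \ref{l:perm}(i).
\item If $|G|=|G^0|$ and $w(G^0)>\omega$, apply Case L.
\item If $|G|=|G^0|$ and $w(G^0)=\omega$, then $|G|\le2^\omega$. Some continuous representation $G\to\mathrm O(n)$ is nontrivial on $G^0$, so its image has cardinality $2^\omega$. Apply Lemmas \ref{l:linear} and \ref{l:perm}(i).
\end{itemize}

Next, a nontrivial connected, simply connected Lie group $L$ has cardinality $2^\omega$. Either $L\cong\mathbb R^d$, which is linear, or its adjoint image is a nontrivial connected linear group. In both cases Lemmas \ref{l:linear} and \ref{l:perm}(i) give a traceable subset of cardinality $2^\omega$.

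Finally, let $G$ be uncountable, $\sigma$-compact and locally compact. We use the Iwasawa--Glu\v{s}kov local splitting theorem (see \cite{HM2,HK}): for every locally compact group $G$ there are a compact group $K$, a connected, simply connected Lie group $L$, and an open continuous homomorphism $\varphi\colon K\times L\to G$ with discrete kernel.

Both $K\times L$ and $G$ are $\sigma$-compact. So the kernel of $\varphi$ is countable and its image has countable index. Hence $|G|=\max(|K|,|L|)$. By the cases already treated, $K$ or $L$ has a traceable subset of cardinality $|G|$. Parts (i), (ii) and (iii) of Lemma \ref{l:perm} now give such a subset in $K\times L$, then in the image of $\varphi$, and then in $G$.
\end{proof}

\section{Universal sofic groups}\label{s:sofic}

The method also applies to some quotients of compact groups by dense subgroups. Let $\mathcal U$ be a nonprincipal ultrafilter on $\{n:n\ge5\}$, and let $G=\prod_{n\ge5}\Sym(n)$. The associated \emph{universal sofic group} is $\Sigma_{\mathcal U}=G/N$, where
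\[
N=\{g\in G:\lim\nolimits_{\mathcal U}|\operatorname{supp}g(n)|/n=0\}.
\]

\begin{thm}
The set $\CF(\Sigma_{\mathcal U})$ consists of all regular $\kappa$ with $\omega_1\le\kappa\le2^\omega$. In particular, $c(\Sigma_{\mathcal U})=\omega_1$.
\end{thm}

\begin{proof}
The group $\prod_{n\ge5}\Alt(n)$ maps onto $\Sigma_{\mathcal U}$. So $|\Sigma_{\mathcal U}|\le2^\omega$, and $\omega\notin\CF(\Sigma_{\mathcal U})$ by Theorem \ref{t:sst}.

Take $Q_n=P_n=\Sym(n)$, with its elements numbered lexicographically, and let $\delta$ be the dimension on $G$ from Lemma \ref{l:ultra}. A permutation moving $k$ points can be described with $O((k+1)\log n)$ bits, whereas $\sz{Q_n}\sim n\log n$. Hence $\delta(z\mid\emptyset)=0$ for all $z\in N$. By Lemma \ref{l:null}(i), $\delta(a\mid B)=\delta(a\mid N\cup NB)$. By Lemma \ref{l:null}(ii), this depends only on the images of $a$ and $B$ in $\Sigma_{\mathcal U}$. So $\delta$ induces a dimension on $\Sigma_{\mathcal U}$.

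Choose nonnegative integers $k_n\to\infty$ with $4\cdot2^{k_n}\le\sz{Q_n}$. Take elements $x_{n,v}\in Q_n$, for $v\subseteq k_n$, as in Lemma \ref{l:local}(f). For $S\subseteq\omega$ put $x_S(n)=x_{n,S\cap k_n}$. As in Proposition \ref{p:big}, $\delta(x_S\mid\{x_R:R\ne S\})\ge1/2$. So the images of the $x_S$, in any well-ordering, form a free sequence with $2^\omega$ terms. Apply Proposition \ref{p:free} and Lemma \ref{l:chain}.
\end{proof}

\end{document}
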